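\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newtheorem*{defi}{Definition}

\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\inj}{\mathsf{inj}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\QL}{\ensuremath{(\mathrm{Q}_L)}}

\title{A Chung--Graham--Wilson theorem for\\ logarithmic convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that finitely many local conditions force a sparse bipartite graph to have all the homomorphism counts of a random graph. Let the classes have sizes $q^{s_1}$ and $q^{s_2}$ and the edge density be $1/q$, where $s_1,s_2>1$ are not both integers. There is an $L$ such that, if the graphs on at most $L$ vertices appear as often as in the random graph and extension counts of that size are not too large, then the number of homomorphisms from \emph{every} bipartite graph is asymptotic to its random value. When $s_1$ and $s_2$ are integers, conditions on common neighbourhoods force the logarithmic limit. Together these give a finite criterion for log-convergence to each of Szegedy's random limits with growing degrees, in response to a problem of Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison.
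\end{abstract}

\section{Introduction}

The simplest object of dense graph limit theory~\cite{LS} is the constant graphon, and the theorem of Chung, Graham and Wilson~\cite{CGW} says that convergence to it is a finite matter: if the numbers of edges and of $4$-cycles are as in a random graph, then so is the number of homomorphisms from every graph. The sparse versions of this theorem~\cite{CG,KRS,CFZ} have a different form. They fix the graph to be counted, and then require a density or a degree of pseudorandomness that depends on it. At a given polynomial density, they say nothing about most test graphs.

A limit theory that keeps track of all test graphs at polynomial densities is Szegedy's logarithmic convergence~\cite{Sz}. Let $\B$ be the class of finite bipartite graphs with labelled vertex classes $V_1$ and $V_2$. All maps between such graphs will preserve the classes. We write $\Hom(H,G)$ for the number of homomorphisms and $\inj(H,G)$ for the number of \emph{embeddings}, that is, injective homomorphisms. Put
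\[
t_B(H,G)=\frac{\Hom(H,G)}{|V_1(G)|^{|V_1(H)|}\,|V_2(G)|^{|V_2(H)|}}.
\]

\begin{defi}[Log-convergence]
A sequence $(G_n)$ in $\B$ is log-convergent if the ratio $\log t_B(H,G_n)/\log t_B(K_2,G_n)$ converges for every $H\in\B$ with an edge.
\end{defi}

Szegedy proved that the random graph with classes of sizes $\lceil n^\alpha\rceil$ and $\lceil n^{1-\alpha}\rceil$ and edge probability $n^{\beta-1}$ log-converges, and denoted its limit by $R(\beta,\alpha)$. We consider the whole range $\max\{\alpha,1-\alpha\}<\beta<1$ in which the degrees on both sides grow polynomially, and we reparametrise it by
\[
q=n^{1-\beta},\qquad s_1=\frac{\alpha}{1-\beta}>1,\qquad s_2=\frac{1-\alpha}{1-\beta}>1.
\]
Thus the random graph $R_q$ has classes of sizes $\lceil q^{s_1}\rceil$ and $\lceil q^{s_2}\rceil$ and edge probability $1/q$.

Borb\'enyi, Fekete, Hru\v{s}kov\'a and Lamaison~\cite{BFHL} showed that the incidence graphs of the planes $PG(2,q)$ log-converge to $R(3/4,1/2)$, which is the case $s_1=s_2=2$. They then asked for analogues of the Chung--Graham--Wilson conditions, and in particular whether a finite family of homomorphism counts can force this limit. Counts alone cannot, since they overlook a single vertex of large degree (Remark~\ref{rem:star}). We prove that finitely many counts do suffice once such irregularities are excluded, for all parameters outside a discrete set. At the remaining parameters we give a different finite criterion.

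To state the conditions, let $s(v)=s_i$ for $v\in V_i$. The value of a vertex weight on a set or a graph is always the sum over its vertices. For $F\in\B$ and $U\subseteq V(F)$, put
\[
\delta(F)=s(F)-|E(F)|,\qquad
\varphi_F(U)=s(U)-|\{e\in E(F):e\cap U\neq\emptyset\}|.
\]
Then $\E\,\inj(F,R_q)=(1+o(1))q^{\delta(F)}$. We call $F$ \emph{abundant} if $\delta(K)>0$ for every non-empty induced subgraph $K$ of $F$; this says that the edge probability is above the threshold for the appearance of $F$. Throughout, a sequence $(G_n)$ comes with real numbers $q=q_n\to\infty$.

\begin{defi}[Random counts up to size $L$]
The sequence $(G_n)$ satisfies \QL\ if every $F\in\B$ with at most $L$ vertices has $\inj(F,G_n)\le q^{\delta(F)+o(1)}$, and $\inj(F,G_n)=(1+o(1))q^{\delta(F)}$ whenever $F$ is abundant.
\end{defi}

In the pair $(F,U)$ the vertices outside $U$ are called \emph{roots}, and a \emph{placement} is an injective map $\rho$ from the roots to $V(G)$. Let $\ext(F,U,\rho)$ be the number of injective maps $V(F)\to V(G)$ that extend $\rho$ and send every edge meeting $U$ to an edge. Its expectation in $R_q$ is $(1+o(1))q^{\varphi_F(U)}$.

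\begin{defi}[Safe extensions]
A non-empty set $U\subseteq V(F)$ is safe if $\varphi_F(U)>\varphi_F(U')$ for every $U'\subsetneq U$. We let $\Lambda_L(G_n)$ be the maximum of $\ext(F,U,\rho)/q^{\varphi_F(U)}$ over all $F$ with at most $L$ vertices, all safe $U$, and all placements $\rho$ in $G_n$.
\end{defi}

For example, the safe extensions by a single vertex measure degrees and codegrees. For each $L$, the random graph satisfies \QL\ and $\Lambda_L=1+o(1)$ with high probability. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $s_1,s_2>1$ be real numbers that are not both integers. There is an $L=L(s_1,s_2)$ such that the following holds for every sequence $(G_n)$ satisfying \QL\ and every $H\in\B$.
\begin{enumerate}[(a)]
\item $\Hom(H,G_n)\ge(1-o(1))\,\E\,\Hom(H,R_q)$.
\item If $\Lambda_L(G_n)\le q^{o(1)}$, then $\Hom(H,G_n)=q^{o(1)}\,\E\,\Hom(H,R_q)$. In particular, $(G_n)$ log-converges to $R(\beta,\alpha)$.
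\item If $\Lambda_L(G_n)=O(1)$, then $\Hom(H,G_n)=(1+o(1))\,\E\,\Hom(H,R_q)$.
\end{enumerate}
\end{theorem}

The point is that $L$ does not depend on $H$, whose size and degrees are unrestricted. Part (a) needs no boundedness hypothesis, and part (c) gives asymptotic counts, which is much more than log-convergence. One consequence is that a constant amount of independence reproduces all homomorphism counts. Another is that graphs of bounded algebraic complexity do so.

\begin{corollary}\label{cor:kwise}
Let $s_1,s_2>1$ not both be integers. There is a $k=k(s_1,s_2)$ with the following properties.
\begin{enumerate}[(a)]
\item Let $G_n$ have classes of sizes $(1+o(1))q^{s_i}$, and let its edges be present with probability $1/q$, $k$-wise independently. Then for every $H\in\B$, the ratio $\Hom(H,G_n)/\E\,\Hom(H,R_q)$ tends to $1$ in probability.
\item Let $s_i=a_i/b$ with $a_1,a_2,b$ positive integers. For every prime power $r$ there are polynomials $P_1,\dots,P_b$ over $\mathbb F_r$ of degree at most $k$ such that the graphs $G_r$ with edge sets
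\[
\{(x,y)\in\mathbb F_r^{a_1}\times\mathbb F_r^{a_2}:P_1(x,y)=\dots=P_b(x,y)=0\}
\]
satisfy $\Hom(H,G_r)=(1+o(1))\,\E\,\Hom(H,R_{r^b})$ for every $H\in\B$ as $r\to\infty$.
\end{enumerate}
\end{corollary}

At the parameters excluded from Theorem~\ref{thm:main}, extensions by one vertex are enough to force the limit, provided that we bound them from both sides.

\begin{theorem}\label{thm:integer}
Let $s_1,s_2\ge2$ be integers. Suppose that for $i=1,2$ and $0\le j\le s_i$, any $j$ distinct vertices of $V_{3-i}(G_n)$ have $q^{s_i-j+o(1)}$ common neighbours in $V_i(G_n)$, uniformly in the choice of the vertices. Then $(G_n)$ log-converges to $R(\beta,\alpha)$.
\end{theorem}

For $s_1=s_2=2$ the hypothesis is a weak form of the axioms of a projective plane, so the theorem of~\cite{BFHL} is a special case, and no coordinates are needed for it.

The closest earlier result to Theorem~\ref{thm:main} is that of Kohayakawa, R\"odl and Sissokho~\cite{KRS}. They count a triangle-free graph $H$ in an $N$-vertex graph with bounded extension counts and typical codegrees, at density $p\gg N^{-1/D_H}$, where $D_H$ is the smaller of the maximum degree and twice the degeneracy of $H$. Alon and Nussboim~\cite{AN} studied subgraphs of $k$-wise independent graphs, with $k$ depending on the subgraph. At density $N^{-o(1)}$, Sah, Sawhney, Tidor and Zhao~\cite{SSTZ} disproved the sparse Chung--Graham--Wilson conjecture of Bollob\'as and Riordan~\cite{BR}, and conjectured that no finite family is forcing there. This is consistent with our theorem, in which $L$ depends on the exponents.

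Our proof uses the safe and rigid extensions of Shelah and Spencer~\cite{SS,Sp}. From~\cite{BFHL} we take the idea that a test graph that is too dense should be compared with the star onto which it collapses. Random polynomials are used as by Bukh~\cite{Bukh}, and rooted powers as by Bukh and Conlon~\cite{BC}. The main new ingredient is Lemma~\ref{lem:gap}. It shows that safe sets of \emph{bounded size} exist up to an edge density strictly beyond the one at which stars take over.

\section{Preliminaries}

We fix $s_1,s_2>1$ and write
\[
\bar s=\max\{s_1,s_2\},\qquad \mu(v)=\frac{s(v)-1}{2},\qquad \mu_0=\frac{\min\{s_1,s_2\}-1}{2}.
\]
The empty graph is allowed, with $\delta=0$ and one embedding. For disjoint sets $U,U'\subseteq V(H)$, the definitions give
\begin{equation}\label{eq:chain}
\delta(H)=\delta(H-U)+\varphi_H(U),\qquad
\varphi_H(U\cup U')=\varphi_H(U)+\varphi_{H-U}(U').
\end{equation}
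We drop the subscript of $\varphi$ when the graph is clear. A set $U$ is \emph{rigid} if $\varphi(U')\le0$ for all $U'\subseteq U$. If $U$ is not rigid, then an inclusion-minimal maximiser of $\varphi$ among its subsets is safe. Hence the rigid sets are exactly those with no safe subset.

Let $P$ be a partition of $V(H)$ in which each part lies in one class. The \emph{collapse} $H/P$ is obtained by identifying the vertices of each part and merging parallel edges. Sorting homomorphisms by their fibres gives
\begin{equation}\label{eq:hom}
\Hom(H,G)=\sum_P\inj(H/P,G).
\end{equation}
Let $\delta^*(H)=\max_P\delta(H/P)$, and let $m(H)$ be the number of partitions attaining the maximum, which we call \emph{optimal}. Then
\begin{equation}\label{eq:expect}
\E\,\Hom(H,R_q)=(m(H)+o(1))\,q^{\delta^*(H)}.
\end{equation}
By Szegedy's formula~\cite{Sz}, the coordinate of $R(\beta,\alpha)$ at $H$ is $s(H)-\delta^*(H)$. Consequently, if $\Hom(H,G_n)=q^{\delta^*(H)+o(1)}$ for all $H\in\B$, then $(G_n)$ log-converges to $R(\beta,\alpha)$.

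\begin{defi}
A graph $H$ is \emph{thin} if $\delta(K)>\mu(K)$ for every non-empty induced subgraph $K$ of $H$.
\end{defi}

The inequality is equivalent to $2|E(K)|<\sum_{v\in V(K)}(s(v)+1)$. So for $s_1=s_2=s$, the thin graphs are those of maximum average degree less than $s+1$. Thin graphs are abundant, and their induced subgraphs are thin.

\begin{lemma}\label{lem:star}
If $K$ is a non-empty induced subgraph of $H$, then
\[
\delta^*(H)\ge\delta(H)-\delta(K)+\mu(K)+\tfrac12.
\]
In particular, $H/P$ is thin for every optimal partition $P$.
\end{lemma}

\begin{proof}
Identify all vertices of $V_2(K)$. The resulting graph $K'$ has $\delta(K')\ge(s_1-1)|V_1(K)|$, with an additional term $s_2$ on the right if $V_2(K)\ne\emptyset$. The same identification in $H$ removes the same vertices and at least as many edges, so $\delta^*(H)\ge\delta(H)-\delta(K)+\delta(K')$. Averaging this bound with the one obtained by exchanging the classes proves the inequality.

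A collapse of a collapse of $H$ is a collapse of $H$. Thus $\delta^*(H/P)=\delta(H/P)$ for optimal $P$, and the inequality applied to $H/P$ shows that it is thin.
\end{proof}

The next two lemmas draw consequences from \QL. The first gives a uniform bound for rigid extensions.

\begin{lemma}\label{lem:rigid}
For every $\ell$ there is an $L$ such that \QL\ implies the following for all large $n$. If $U$ is rigid in a graph $F$ and $|U|\le\ell$, then $\ext(F,U,\rho)\le q^{\mu_0}$ for every placement $\rho$ in $G_n$.
\end{lemma}

\begin{proof}
If a vertex of $U$ has more than $\lceil\ell\bar s\rceil$ edges to roots, delete the surplus edges. Then delete the roots with no neighbour in $U$. The set $U$ stays rigid and the number of extensions does not decrease. We may therefore assume that $F$ has at most $M=\ell+\ell\lceil\ell\bar s\rceil$ vertices.

Put $\varepsilon=\mu_0/\ell$, fix an integer $t>M\bar s/\varepsilon$, and take $L\ge M+t\ell$. Suppose that $\ext(F,U,\rho)>q^{\mu_0}$. Choose a minimal $U'\subseteq U$ for which some placement $\rho'$ of $V(F)\setminus U'$ has $\ext(F,U',\rho')>q^{\varepsilon|U'|}$. This set is non-empty. By minimality, at most $q^{\varepsilon(|U'|-1)}$ of these extensions send a given vertex of $U'$ to a given vertex of $G_n$. Choosing greedily, for large $n$ we find at least $(q^\varepsilon/2)^t$ sequences of $t$ extensions with pairwise disjoint images of $U'$.

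Each sequence gives an embedding of the graph $F_t$ formed by attaching $t$ copies of $U'$, with their incident edges, to the independent set $V(F)\setminus U'$. But $\delta(F_t)\le M\bar s+t\varphi(U')\le M\bar s<t\varepsilon$. For large $n$ this contradicts \QL.
\end{proof}

Given $(F,U)$, call a homomorphism from $F$ \emph{overlapping} if it is injective on $V(F)\setminus U$, and injective on the union of $U$ and its neighbourhood, but not injective on $V(F)$.

\begin{lemma}\label{lem:typical}
Assume \QL, and let $U$ be safe in $F$.
\begin{enumerate}[(a)]
\item If $|V(F)|\le L$, then $o(q^{\delta(F)})$ homomorphisms $F\to G_n$ are overlapping.
\item If $2|V(F)|\le L$ and $F-U$ is abundant, then for every $\varepsilon>0$, all but $o(q^{\delta(F-U)})$ embeddings $\rho$ of $F-U$ satisfy
\[
|\ext(F,U,\rho)-q^{\varphi(U)}|\le\varepsilon q^{\varphi(U)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
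(a) An overlapping map identifies some vertices of $U$ with roots. There are $O(1)$ patterns of identification. Fix one, and let $U'\subsetneq U$ consist of the vertices that are not identified with a root. The edges meeting $U'$ remain distinct, because the map is injective on $U$ and its neighbourhood. The map is thus determined by an embedding of a graph $F'$ obtained from $F-U$ by adding $U'$ and these edges. Since $\delta(F')=\delta(F-U)+\varphi(U')<\delta(F)$, the claim follows from \QL.

(b) For every $S\subseteq V(F)$ we have
\[
\delta(F[S])\ge\delta(F[S\setminus U])+\bigl(\varphi_F(U)-\varphi_F(U\setminus S)\bigr).
\]
Both terms on the right are non-negative, and one of them is positive if $S\ne\emptyset$. Hence $F$ is abundant. For the same reason, so is the graph $F_2$ obtained from $F$ by attaching a second copy of $U$ to the same roots.

The sum of $\ext(F,U,\rho)$ over the embeddings $\rho$ of $F-U$ is $\inj(F,G_n)$. The sum of the squares is $\inj(F_2,G_n)$ plus the number of homomorphisms from $F_2$ that are overlapping with respect to the second copy of $U$. Applying \QL\ to $F-U$, $F$ and $F_2$, and using (a), we obtain
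\[
\sum_\rho\bigl(\ext(F,U,\rho)-q^{\varphi(U)}\bigr)^2=o\bigl(q^{\delta(F-U)+2\varphi(U)}\bigr).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

In this section $s_1$ and $s_2$ are not both integers, and $L$ is a sufficiently large constant that is specified after Lemma~\ref{lem:gap}. We derive the theorem from two statements about embeddings. The first applies to all graphs, and involves the quantity
\[
\Psi(H)=\max_{U\subseteq V(H)}\bigl(\varphi_H(U)+\mu(H-U)\bigr).
\]

\begin{proposition}\label{prop:upper}
If \QL\ holds and $\Lambda_L(G_n)\le q^{o(1)}$, then $\inj(H,G_n)\le q^{\Psi(H)+o(1)}$ for every $H\in\B$.
\end{proposition}

The second is a counting lemma for thin graphs.

\begin{proposition}\label{prop:thin}
If \QL\ holds, then $\inj(H,G_n)\ge(1-o(1))q^{\delta(H)}$ for every thin $H$. If in addition $\Lambda_L(G_n)=O(1)$, then $\inj(H,G_n)=(1+o(1))q^{\delta(H)}$.
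\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:star} and Proposition~\ref{prop:thin}, each of the $m(H)$ optimal partitions contributes at least $(1-o(1))q^{\delta^*(H)}$ to \eqref{eq:hom}. Together with \eqref{eq:expect}, this proves (a).

Let $H'$ be any collapse of $H$. If $U\subsetneq V(H')$ and $K=H'-U$, then \eqref{eq:chain} and Lemma~\ref{lem:star} give
\[
\varphi_{H'}(U)+\mu(K)=\delta(H')-\delta(K)+\mu(K)\le\delta^*(H')-\tfrac12\le\delta^*(H)-\tfrac12.
\]
Therefore $\Psi(H')\le\max\{\delta(H'),\,\delta^*(H)-\frac12\}$. Under the hypothesis of (b), Proposition~\ref{prop:upper} now bounds every term of \eqref{eq:hom} by $q^{\delta^*(H)+o(1)}$, which proves (b). It also shows that the terms with non-optimal $P$ are $o(q^{\delta^*(H)})$. Under the hypothesis of (c), each optimal term is $(1+o(1))q^{\delta^*(H)}$ by Proposition~\ref{prop:thin}, which proves (c).
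\end{proof}

Both propositions depend on the following lemma, which makes no reference to the graphs $G_n$. We prove it at the end of the section.

\begin{lemma}\label{lem:gap}
There are $\eta>0$ and $\ell\in\mathbb N$ with the following property. If $H\in\B$ and $U\subseteq V(H)$ has no safe subset of size at most $\ell$, then
\[
\varphi_H(U)\le\mu(U)-\eta|U|.
\]
\end{lemma}

The assumption on the parameters is needed here. For $s_1=s_2=s\in\mathbb N$, the vertex set of an $(s+1)$-regular graph of large girth has no safe subset of bounded size, and yet $\varphi=\mu$ on it.

Increasing $\ell$ if necessary, we assume that $\ell\ge1/\eta$. Sets of size at most $\ell$ will be called \emph{small}. Put
\[
\nu=\lceil\ell\bar s\rceil,\qquad \kappa=1+\bar s/\eta.
\]
A small safe set has $\varphi>0$, so it has at most $\nu$ neighbours outside itself. We now fix $L\ge4(\kappa\nu+\ell)$ large enough for Lemma~\ref{lem:rigid} to apply with this $\ell$.

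\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We use induction on $|V(H)|+|E(H)|$. The claim is trivial for the empty graph. Write $\psi_H(U)=\varphi_H(U)-\mu(U)$, so that $\Psi(H)=\mu(H)+\max_U\psi_H(U)$.

\medskip
\textbf{Case 1: $H$ has a small safe set $U$.} The set $U$ and its neighbours span at most $L$ vertices, so
\[
\inj(H,G_n)\le\inj(H-U,G_n)\,q^{\varphi(U)+o(1)}.
\]
By \eqref{eq:chain} we have $\Psi(H)\ge\Psi(H-U)+\varphi(U)$, and the induction hypothesis finishes this case.

\medskip
\textbf{Case 2: $H$ has no small safe set.} Lemma~\ref{lem:gap} gives $\psi_H(U)\le-\eta|U|$ for all $U$, and so $\Psi(H)=\mu(H)$. Let $U_0$ maximise $\psi_H$ among the non-empty sets.

\textbf{Case 2.1: $\psi_H(U_0)\le-1$.} An isolated vertex would be safe, so $H$ has an edge $e$. Deleting $e$ raises the value of $\psi$ on each non-empty set by at most $1$. Hence $\Psi(H-e)=\mu(H)=\Psi(H)$, and we conclude by $\inj(H,G_n)\le\inj(H-e,G_n)$.

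\textbf{Case 2.2: $\psi_H(U_0)>-1$.} Then $|U_0|<1/\eta\le\ell$. So $U_0$ is small, and hence rigid. Lemma~\ref{lem:rigid} gives
\[
\inj(H,G_n)\le q^{\mu_0}\,\inj(H-U_0,G_n).
\]
For $U'\subseteq V(H)\setminus U_0$, the choice of $U_0$ and \eqref{eq:chain} imply that
\[
\psi_{H-U_0}(U')=\psi_H(U_0\cup U')-\psi_H(U_0)\le0.
\]
Thus $\Psi(H-U_0)=\mu(H)-\mu(U_0)\le\Psi(H)-\mu_0$, and we are done by induction.
\end{proof}

For Proposition~\ref{prop:thin} we would like to build $H$ one small safe set at a time. By Lemma~\ref{lem:typical}, a typical placement of the roots has the right number of extensions. The danger is that the embeddings built so far concentrate on atypical placements. The next lemma will rule this out, by showing that $H$ can also be built starting from a bounded subgraph containing any given roots.

\begin{lemma}\label{lem:core}
Let $H$ be thin and $T\subseteq V(H)$. There is a set $C=C(H,T)\supseteq T$ with $|C|\le\kappa|T|$ such that $H[C]$ is obtained from $H$ by successively deleting small sets, each safe in the graph from which it is deleted.
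\end{lemma}

\begin{proof}
Delete small safe sets disjoint from $T$ for as long as possible, and let $C$ be what remains. Lemma~\ref{lem:gap} applies to $U=C\setminus T$ in $H[C]$. Since $H$ is thin,
\[
\mu(U)\le\delta(H[C])=\delta(H[T])+\varphi_{H[C]}(U)\le\bar s|T|+\mu(U)-\eta|U|.
\]
Hence $|U|\le\bar s|T|/\eta$.
\end{proof}

Consider the finitely many pairs $(F,U)$ in which $U$ is small and safe and every root has a neighbour in $U$. Each has at most $\nu$ roots. A placement $\rho$ for such a pair is \emph{bad} if $\ext(F,U,\rho)>2q^{\varphi(U)}$. An embedding of a graph in $G_n$ is \emph{clean} if its image does not contain the image of any bad placement.

Restrictions of clean embeddings are clean. So if we restore the sets deleted in Lemma~\ref{lem:core} in reverse order and use \eqref{eq:chain}, we find that
\begin{equation}\label{eq:rooted}
\begin{gathered}
\text{each embedding of $H[C]$ extends to at most}\\
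2^{|V(H)|}\,q^{\delta(H)-\delta(H[C])}\ \text{clean embeddings of $H$.}
\end{gathered}
\end{equation}
If $\Lambda_L(G_n)=O(1)$, the same argument bounds the number of all such embeddings of $H$, clean or not, by $O(q^{\delta(H)-\delta(H[C])})$. Note that cleanness concerns only tuples of size at most $\nu$, whatever the size of $H$. This is what keeps $L$ from growing in the induction below.

\begin{lemma}\label{lem:clean}
Assume \QL. If $K$ is thin and has at most $2\kappa\nu+\ell$ vertices, then only $o(q^{\delta(K)})$ embeddings of $K$ in $G_n$ are not clean.
\end{lemma}

\begin{proof}
Fix one of the pairs $(F,U)$ above and an identification of its roots with distinct vertices of $K$. There are $O(1)$ choices. Let $F_K$ be obtained by attaching $U$ to $K$ accordingly. Then $U$ is safe in $F_K$, and $2|V(F_K)|\le L$.

An embedding $\rho$ of $K$ induces a placement of the roots of $F$. The number of extensions of this placement is $\ext(F_K,U,\rho)$ plus the number of overlapping homomorphisms from $F_K$ that extend $\rho$. For all but $o(q^{\delta(K)})$ choices of $\rho$, the first term is at most $\frac32q^{\varphi(U)}$ by Lemma~\ref{lem:typical}(b), and the second is at most $\frac12q^{\varphi(U)}$ by Lemma~\ref{lem:typical}(a) and Markov's inequality. For these $\rho$ the placement is not bad.
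\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
We prove by induction on $|V(H)|$ that a thin graph $H$ has at least $(1-o(1))q^{\delta(H)}$ clean embeddings. For the empty graph this follows from Lemma~\ref{lem:clean}.

Otherwise $H$ has a small safe set $U$, by Lemma~\ref{lem:core} with $T=\emptyset$. Let $H'=H-U$, and let $W$ be the set of neighbours of $U$ in $H'$. For each $T\subseteq V(H')$ with $|T|\le\nu$, put
\[
C_T=C(H',W\cup T),\qquad H_T=H[C_T\cup U].
\]
The graph $H_T$ is thin and has at most $2\kappa\nu+\ell$ vertices. Since $W\subseteq C_T$, the set $U$ is safe in $H_T$, and
\begin{equation}\label{eq:difference}
\delta(H)-\delta(H_T)=\delta(H')-\delta(H[C_T]).
\end{equation}

Fix $\varepsilon>0$. Call an embedding $\sigma$ of $H'$ \emph{typical} if
\[
\bigl|\ext(H_\emptyset,U,\sigma|_{C_\emptyset})-q^{\varphi(U)}\bigr|\le\varepsilon q^{\varphi(U)}.
\]
By Lemma~\ref{lem:typical}(b), only $o(q^{\delta(H[C_\emptyset])})$ restrictions $\sigma|_{C_\emptyset}$ violate this. Applying \eqref{eq:rooted} to $H'$, we see that only $o(q^{\delta(H')})$ clean embeddings of $H'$ are not typical.

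Let $\mathcal M$ be the set of homomorphisms from $H$ that restrict to a clean embedding of $H'$ and are injective on $U\cup W$. The previous paragraph and the induction hypothesis give
\[
|\mathcal M|\ge(1-\varepsilon-o(1))\,q^{\delta(H)}.
\]
A member of $\mathcal M$ can fail to be a clean embedding of $H$ in two ways.
\begin{itemize}
\item It is not injective. Then some $v\in V(H')$ has the same image as a vertex of $U$. For $T=\{v\}$, its restriction to $H_T$ is overlapping.
\item It is injective but not clean. Then the image of a bad placement lies in the image of $T\cup U$ for some $T\subseteq V(H')$ with $|T|\le\nu$. Its restriction to $H_T$ is an embedding that is not clean.
\end{itemize}
For each $T$ there are $o(q^{\delta(H_T)})$ such restrictions, by Lemmas~\ref{lem:typical}(a) and~\ref{lem:clean}. Each extends to $O(q^{\delta(H)-\delta(H_T)})$ members of $\mathcal M$, by \eqref{eq:rooted} and \eqref{eq:difference}. As there are $O(1)$ sets $T$, all but $o(q^{\delta(H)})$ members of $\mathcal M$ are clean embeddings. Since $\varepsilon$ is arbitrary, the induction is complete.

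Now suppose that $\Lambda_L(G_n)=O(1)$. We prove the matching upper bound by the same induction. This time, only $o(q^{\delta(H')})$ of all the embeddings of $H'$ are not typical, by the observation following \eqref{eq:rooted}. Each of these has $O(q^{\varphi(U)})$ extensions to $H$, while each typical one has at most $(1+\varepsilon)q^{\varphi(U)}$. Hence $\inj(H,G_n)\le(1+\varepsilon+o(1))q^{\delta(H)}$.
\end{proof}

It remains to prove Lemma~\ref{lem:gap}. The idea is to give each vertex the weight $s(v)+1-\deg(v)$. In a counterexample the weights average to nearly zero, while no large connected set has average weight bounded away from zero in the positive direction. Because some $s_i$ is not an integer, many weights must be negative. We then delete a scattered set of these vertices while creating few components, which raises the average.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Suppose that the lemma fails. Then for every $j$ there are a graph $H$ and a set $U\subseteq V(H)$ such that
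\begin{equation}\label{eq:local}
\varphi(Q)\le0\quad\text{for all }Q\subseteq U\text{ with }|Q|\le j,
\end{equation}
but $\varphi(U)>\mu(U)-|U|/j$. Choose $U$ inclusion-minimal with these properties, and write $N=|U|$ and $J=H[U]$. We take $j\ge2/\mu_0$, which forces $N>j$. All asymptotic notation in this proof refers to $j\to\infty$, and $\deg$ means degree in $H$.

Both $\varphi$ and $\mu$ are additive over the components of $J$, so minimality implies that $J$ is connected. If $Q\subseteq U$ is non-empty and $|Q|\le j$, then minimality and \eqref{eq:local} give
\begin{equation}\label{eq:expansion}
e(Q,U\setminus Q)=\varphi(U)-\varphi(U\setminus Q)-\varphi(Q)>\mu(Q)-\frac{|Q|}{j}\ge\frac{\mu_0}{2}|Q|.
\end{equation}
By \eqref{eq:local}, every $v\in U$ has $\deg(v)\ge s(v)>1$.

Put $w(v)=s(v)+1-\deg(v)$, and let $b$ be the number of edges leaving $U$. Fewer than $(s(U)+N)/2+N/j$ edges meet $U$, and $\sum_{v\in U}\deg(v)$ is twice their number minus $b$. Therefore
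\begin{equation}\label{eq:weight}
\sum_{v\in U}\deg(v)=O(N)\qquad\text{and}\qquad w(U)\ge b-o(N).
\end{equation}

\medskip
\textbf{Step 1.} \emph{Let $\Gamma$ be a subgraph of $J$ with vertex set $X$ whose cycles are pairwise edge-disjoint. If $\Gamma$ has $c$ components and $z$ cycles, then, uniformly in $\Gamma$,}
\begin{equation}\label{eq:cactus}
w(X)+z\le c+o(N).
\end{equation}

Since $|E(\Gamma)|=|X|-c+z$, we must show that
\[
\sum_{v\in X}\bigl(s(v)-\deg(v)\bigr)+|E(\Gamma)|\le o(N).
\]
Let $d=\lfloor\sqrt j\rfloor$. Remove from $\Gamma$ the $O(N/d)$ vertices with $\deg(v)>d$. Each removal lowers the left-hand side by at most $\bar s$. Take a spanning forest of what remains, with one tree for each component.

A tree of maximum degree at most $d$ with more than $d^2$ vertices has an edge that cuts off between $d$ and $d^2$ vertices: root the tree, and take a lowest vertex whose subtree has at least $d$ vertices. So by cutting at most $N/d$ edges, we split the forest into trees with at most $j$ vertices each. An edge of $\Gamma$ between two of these trees is either a cut edge, or the only non-forest edge on a cycle through a cut edge. As the cycles are edge-disjoint, there are at most $2N/d$ such edges. Finally, the vertex set $Q$ of each tree contributes
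\[
\sum_{v\in Q}\bigl(s(v)-\deg(v)\bigr)+|E(\Gamma[Q])|\le\varphi(Q)\le0.
\]
This proves \eqref{eq:cactus}. Applying it to a spanning tree of $J$ and comparing with \eqref{eq:weight}, we obtain
\[
b=o(N)\qquad\text{and}\qquad |w(U)|=o(N).
\]

\medskip
\textbf{Step 2.} \emph{For every $D\subseteq U$, only $o(N)$ components of $J-D$ have exactly one neighbour in $D$.}

At most $b$ components meet an edge leaving $U$. Let $Q$ be any other component with a single neighbour $v\in D$. All vertices of $Q$ have degree at least $2$ in $J[Q\cup\{v\}]$, so this graph contains a cycle. Choose one such cycle for each $Q$. The block of $J$ containing it lies within $Q\cup\{v\}$, so the chosen cycles belong to different blocks. Their union can therefore be completed, without creating any further cycle, to a connected spanning subgraph of $J$. By \eqref{eq:cactus}, the number of chosen cycles is at most $1-w(U)+o(N)=o(N)$.

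\medskip
\textbf{Step 3.} \emph{Let $\Delta=4(\bar s+1)$, let $D_0=\{v\in U:\deg(v)>\Delta\}$, and let $M=\sum_{v\in D_0}\deg(v)$. Then $M=o(N)$.}

We have $w(D_0)\le-3M/4$. At most $M/2$ components of $J-D_0$ have two or more neighbours in $D_0$. By Step~2 and the connectivity of $J$, there are $o(N)$ other components. Applying \eqref{eq:cactus} to a spanning forest of $J-D_0$, we get
\[
w(U)+\tfrac34M\le w(U\setminus D_0)\le\tfrac12M+o(N),
\]
which proves the claim. Since $|w(D_0)|\le M$, it follows that $|w(U\setminus D_0)|=o(N)$.

\medskip
\textbf{Step 4: the contradiction.} Let $\gamma>0$ be the least absolute value of a non-zero element of $(s_1+\mathbb Z)\cup(s_2+\mathbb Z)$, and let $i$ be such that $s_i\notin\mathbb Z$. At least $N-1-M$ edges of $J$ avoid $D_0$, and each has an end in $V_i$. Hence $\Omega(N)$ vertices of $U\setminus D_0$ have $|w(v)|\ge\gamma$. The weights on $U\setminus D_0$ are at least $-\Delta$ and sum to $o(N)$ in absolute value, so $\Omega(N)$ of these vertices have $w(v)\le-\gamma$.

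Put $g=\lceil2\Delta/\mu_0\rceil$. The graph $J-D_0$ has maximum degree at most $\Delta$. We can therefore choose a set $D_1$ of $\Omega(N)$ of its vertices, all with $w(v)\le-\gamma$, at pairwise distances greater than $2g$ in $J-D_0$. For $D=D_0\cup D_1$ we have
\[
w(U\setminus D)\ge\gamma|D_1|-o(N)=\Omega(N).
\]
By \eqref{eq:cactus}, the graph $J-D$ must have $\Omega(N)$ components.

At most $M$ of these have a neighbour in $D_0$, at most $N/j$ have more than $j$ vertices, and $o(N)$ have exactly one neighbour in $D$. So some component $Q$ with $|Q|\le j$ has $h\ge2$ neighbours in $D$, all in $D_1$. Each such neighbour $v$ is joined to another by a path through $Q$, and this path has length greater than $2g$. Thus $Q$ contains $g$ vertices within distance $g$ of $v$ in $J-D_0$. These sets are disjoint for different $v$, so $|Q|\ge hg$. But then
\[
e(Q,U\setminus Q)\le h\Delta\le\frac{\mu_0}{2}|Q|,
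\]
contradicting \eqref{eq:expansion}.
\end{proof}

\section{Proofs of Corollary~\ref{cor:kwise} and Theorem~\ref{thm:integer}}

To deduce the corollary, we check the hypotheses of Theorem~\ref{thm:main}(c) by a standard moment calculation. Only a bounded number of edges is involved in it.

\begin{proof}[Proof of Corollary~\ref{cor:kwise}]
Let $L$ be given by Theorem~\ref{thm:main}. Let $\theta>0$ be the minimum of $\varphi(U)-\varphi(U')$ over all safe pairs $(F,U)$ with $|V(F)|\le L$ and all $U'\subsetneq U$. Fix an integer $t>2L\bar s/\theta$, and put $k=2tL^2$.

For such a pair and a placement $\rho$, write $X=\ext(F,U,\rho)=\sum_\tau I_\tau$. Here $\tau$ runs over the injective extensions of $\rho$, and $I_\tau$ indicates that the required edges are present. We have $\E X=(1+o(1))q^{\varphi(U)}$. Expand $\E(X-\E X)^{2t}$ as a sum over sequences $\tau_1,\dots,\tau_{2t}$. Each term involves at most $k$ edges, so we may treat the edges as independent. A term vanishes unless every $\tau_i(U)$ meets another, and its absolute value is at most $2^{2t}\,\E\prod_iI_{\tau_i}$.

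For a non-vanishing term, we can order the $\tau_i$ so that at least $t$ of the sets $\tau_i(U)$ meet an earlier one. Sum over the $\tau_i$ in this order. If $U'$ is the set of vertices that $\tau_i$ sends to new vertices, then the edges meeting $U'$ are new as well, and this step contributes a factor $O(q^{\varphi(U')})$. The factor is always $O(q^{\varphi(U)})$, and it is $O(q^{\varphi(U)-\theta})$ at least $t$ times. Hence $\E(X-\E X)^{2t}=O(q^{2t\varphi(U)-t\theta})$, and
\[
\mathbb P\bigl(|X-\E X|>q^{\varphi(U)-\theta/4}\bigr)=O(q^{-t\theta/2}).
\]
There are $O(q^{L\bar s})$ choices of $(F,U,\rho)$, so with probability $1-o(1)$ none of these deviations occurs. This includes the counts of abundant graphs, because $F$ is abundant exactly when $V(F)$ is safe. By Markov's inequality, with probability $1-o(1)$ we also have $\inj(F,G_n)\le q^{\delta(F)}\log q$ for all $F$ with at most $L$ vertices.

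We have found events of probability $1-o(1)$, not depending on $H$, such that every sequence of outcomes from them satisfies \QL\ and $\Lambda_L=1+o(1)$. Theorem~\ref{thm:main}(c) gives (a).

For (b), choose $P_1,\dots,P_b$ independently and uniformly among the polynomials of degree at most $k$. Given $k$ distinct points, some product of $k-1$ affine functions vanishes at all of them except a prescribed one. So the values of the $P_i$ at any $k$ points are independent and uniform, and the edges are $k$-wise independent with probability $r^{-b}$. For each large $r$, take an outcome from the event above.
\end{proof}

For integer parameters we replace Lemma~\ref{lem:gap} by an ordering argument. We use the $st$-numbering theorem of Lempel, Even and Cederbaum~\cite{LEC}: if $zz'$ is an edge of a $2$-connected graph, then the vertices can be ordered with $z$ first and $z'$ last so that every other vertex has both an earlier and a later neighbour.

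\begin{proof}[Proof of Theorem~\ref{thm:integer}]
We show that $\Hom(H,G_n)=q^{\delta^*(H)+o(1)}$ for all $H$.

For the lower bound, let $H'=H/P$ with $P$ optimal. It is thin by Lemma~\ref{lem:star}. As the $s_i$ are integers, each of its non-empty induced subgraphs has a vertex $v$ of degree at most $s(v)$. So we can order $V(H')$ so that each $v$ has $j(v)\le s(v)$ earlier neighbours. Mapping the vertices in this order, we have at least $q^{s(v)-j(v)-o(1)}$ choices for $v$. Hence $\Hom(H,G_n)\ge\Hom(H',G_n)\ge q^{\delta^*(H)-o(1)}$.

For the upper bound, by \eqref{eq:hom} it is enough to prove that $\inj(H,G_n)\le q^{\delta^*(H)+o(1)}$. We use induction on $|V(H)|$, and write $x_+=\max\{x,0\}$. By hypothesis, any $j$ distinct vertices of $V_{3-i}(G_n)$ have at most $q^{(s_i-j)_++o(1)}$ common neighbours.

\medskip
\textbf{Case 1: some vertex $v$ has $\deg(v)\le s(v)$.} An embedding of $H-v$ has at most $q^{s(v)-\deg(v)+o(1)}$ extensions. Adding $\{v\}$ to an optimal partition of $H-v$ shows that $\delta^*(H)\ge\delta^*(H-v)+s(v)-\deg(v)$, as required.

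\medskip
\textbf{Case 2: $\deg(v)\ge s(v)+1$ for every $v$.} Let $B$ be an end-block of a component of $H$. It is $2$-connected, since the minimum degree is at least $3$. Let $z$ be its cut vertex, or any of its vertices if $B$ is the whole component, and put $U=V(B)\setminus\{z\}$.

Take an $st$-numbering of $B$ that starts at $z$. For $u\in U$, let $a(u)$ be the number of neighbours of $u$ that are equal to $z$ or come before $u$, and let $a'(u)$ be the number that are equal to $z$ or come after $u$. Both numbers are positive, and their sum is at least $s(u)+1$. It follows that
\[
(s(u)-a(u))_++(s(u)-a'(u))_+\le s(u)-1=2\mu(u).
\]
We can extend an embedding of $H-U$ by running through $U$ either forwards or backwards. The geometric mean of the two resulting bounds shows that there are at most $q^{\mu(U)+o(1)}$ extensions.

It remains to check that $\delta^*(H)\ge\delta^*(H-U)+\mu(U)$. Say $z\in V_i$, and extend an optimal partition of $H-U$ in two ways. In the first, add $U\cap V_i$ to the part containing $z$ and keep the other vertices of $U$ as singletons. This increases $\delta$ by $(s_{3-i}-1)|U\cap V_{3-i}|$. In the second, make $U\cap V_{3-i}$ a single new part and keep the other vertices of $U$ as singletons. This increases $\delta$ by at least $(s_i-1)|U\cap V_i|$. The average of the two increases is at least $\mu(U)$.
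\end{proof}

\section{Discussion and open problems}

Some hypothesis beyond finitely many counts is necessary for the upper bounds in Theorem~\ref{thm:main}.

\begin{remark}\label{rem:star}
Let $s_1,s_2>1$ and $L$ be arbitrary, and fix $0<\varepsilon<1/L$. In $R_q$, raise the probability of the edges at one vertex $y\in V_2$ to $q^{-1+\varepsilon}$. If $F$ has at most $L$ vertices, then the expected number of embeddings of $F$ that use $y$ is $O(q^{\delta(F)-s_2+\varepsilon L})=o(q^{\delta(F)})$. So \QL\ still holds with high probability, and by \eqref{eq:hom} the homomorphism counts of these graphs change only by $o(q^{\delta^*(F)})$. However, the star with $t$ leaves in $V_1$ now has at least $(1-o(1))q^{t(s_1-1+\varepsilon)}$ homomorphisms, while its value of $\delta^*$ is $s_2+t(s_1-1)$. For $t>s_2/\varepsilon$, this prevents log-convergence to $R(\beta,\alpha)$.
\end{remark}

In this example the irregularity disappears when one vertex is removed. Our proof of Theorem~\ref{thm:main}(a) avoids irregularities by discarding bad tuples, and we do not know whether discarding edges is always enough.

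\begin{question}
Is there an $L$ such that every sequence satisfying \QL\ can be made to log-converge to $R(\beta,\alpha)$ by deleting a vanishing proportion of its edges?
\end{question}

When $s_1$ and $s_2$ are both integers, we have only proved the logarithmic statement of Theorem~\ref{thm:integer}, and its hypothesis includes pointwise lower bounds. Lemma~\ref{lem:gap} is false for these parameters, but we know of no counterexample to the conclusions that we drew from it.

\begin{question}
Does Theorem~\ref{thm:main} hold when $s_1$ and $s_2$ are both integers?
\end{question}

We have made no attempt to estimate $L$, and it would be interesting to know how it behaves as $(s_1,s_2)$ approaches an integer point.

Finally, our conditions are sufficient for log-convergence but are not meant to be necessary, and other criteria may be better suited to geometric examples. The incidence graph of a generalized hexagon of order $(r,r)$ has $q=r^4$ and $s_1=s_2=5/4$. It fails \QL\ for $L\ge10$, since it has no cycle of length $10$ and this cycle is abundant. On the other hand, its girth and its eigenvalues are known exactly.

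\begin{question}
Do the incidence graphs of generalized quadrangles and hexagons of order $(r,r)$ log-converge to the corresponding random limits?
\end{question}

\end{document}
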